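\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Finite orbits of strictly singular 1-1 operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract} We give a short proof of a theorem of G.~Androulakis and
P.~Enflo: given a strictly singular 1-1 operator $T$ on a Banach space $X$
and an infinite dimensional subspace $Y$ of $X$, the operator $T$ is compact
on some subspace which contains orbits of $T$ of every finite length and has
infinite dimensional intersection with $Y$. The proof is a single recursive
choice of vectors and uses only the Hahn--Banach theorem.

\section{Introduction} \label{sec1}

A bounded linear operator $T$ on a Banach space $X$ is {\em strictly
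singular} if there is no infinite dimensional subspace on which it is bounded
below (subspaces are closed, linear submanifolds need not be, and the scalars
are real or complex). These operators were introduced by T.~Kato \cite{K},
and a classical lemma going back to his work says that every infinite
dimensional subspace of $X$ has a further one on which $T$ is compact (see
\cite[Chapter~III]{Go} or \cite[Proposition~2.c.4]{LT}). The Invariant
Subspace Problem gives a reason to ask how far this resemblance to compact
operators goes. Compact operators on infinite dimensional complex spaces have
non-trivial invariant subspaces \cite{ArS}, and W.T.~Gowers and B.~Maurey
\cite{GM} built a space on which each operator differs from a scalar by a
strictly singular operator. However, C.J.~Read \cite{R} found strictly
singular operators whose only invariant subspaces are the trivial ones. Such
an operator is 1-1, and it is not compact on any subspace which contains the
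whole orbit of a non-zero vector.

G.~Androulakis and P.~Enflo \cite{AE1}, \cite{AE2} showed that finite orbits
behave differently. Say that a subspace $Z$ {\em contains orbits of $T$ of
every finite length} if for each $n\in\N=\{1,2,\ldots\}$ some $z\ne0$
satisfies $z,Tz,\ldots,T^nz\in Z$. Their theorem asserts that if $T$ is
strictly singular and 1-1, and $Y$ is an infinite dimensional subspace of
$X$, then there is such a $Z$ for which $T|_Z:Z\to X$ is compact and
$Z\cap Y$ is infinite dimensional.

This is the published statement \cite{AE2}, and it is what the argument of
the preprint \cite{AE1} yields. The statement printed in \cite{AE1} asks for
$Z\subseteq Y$, which cannot always be achieved. Indeed, let $(u_k)_k$ be the
unit vector basis of $\ell_2$, let $Tu_k=u_{k+1}/k$, and let $Y$ be the
closed span of $(u_{2k})_k$. Then $T$ is compact and 1-1, and $T(Y)\perp Y$,
so $z,Tz\in Y$ forces $z=0$. (If the zero orbit is admitted, then the wording
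of \cite{AE1} follows from the published one on replacing $Z$ by $Z\cap Y$.)
We prove the published statement, with linearly independent orbits starting
in $Y$ (Theorem~\ref{main}). We also deduce that $Z\subseteq Y$ can be
achieved whenever the obvious necessary condition holds
(Corollary~\ref{inside}).

The only earlier proof that we know is that of Androulakis and Enflo, which
we describe as it appears in \cite{AE1}. Its core is an induction on $k$
producing a vector $x$ for which all the ratios $\|T^{i+1}x\|/\|T^ix\|$,
$i\le k$, are small while the basis constant of the normalized orbit stays
under control. When that constant is too large, a second vector is added to
$x$, of the same size as $x$ at one power of $T$, and the new constant is
estimated from an approximate linear relation in the old orbit. A second
induction and a diagonal argument then put the orbits together.

We keep two ideas of \cite{AE1}: the powers of $T$ are treated from the
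highest to the lowest, and each power is adjusted by adding a vector which is
negligible at the higher powers. The difference is that we make the added
vector so large that, at its own power, it overwhelms everything chosen
before. Its lower powers need no control, since they will be overwhelmed in
their turn. Each vector of the orbit then points almost in the direction of a
single summand, and these directions can be selected one at a time, for all
the orbits in the same recursion. No basis constant has to be carried through
an induction, and there are no cases. The passage from these directions to
compactness is standard. It combines the usual proof of Kato's lemma
\cite{Go} with the small perturbation argument of Krein, Milman and Rutman
\cite[Proposition~1.a.9]{LT}, and we include it in full.

\section{The main result} \label{sec2}

It costs nothing to let each orbit start in a subspace of its own.

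\begin{Thm} \label{main}
Suppose that $T$ is a strictly singular 1-1 operator on a Banach space $X$
and that $Y_1,Y_2,\ldots$ are infinite dimensional subspaces of $X$. Then one
can choose $z_n\in Y_n$ so that the vectors
\begin{equation} \label{family}
T^iz_n \qquad (n\in\N,\ 0\le i\le n)
\end{equation}
are linearly independent and $T$ is compact on their closed linear span $Z$.

In particular, $Z$ contains orbits of $T$ of every finite length, and if
$Y_n=Y$ for all $n$ then $Z\cap Y$ is infinite dimensional.
\end{Thm}

We derive Theorem~\ref{main} from Theorem~\ref{near}, which places multiples
of the vectors (\ref{family}) close to a sequence of the following familiar
kind.

\begin{Def}
A sequence $(e_m)_m$ of unit vectors of $X$ is called triangular if there are
functionals $e_m^*\in X^*$ of norm one with $e_m^*(e_m)=1$ and $e_m^*(e_j)=0$
whenever $j>m$.
\end{Def}

\begin{Thm} \label{near}
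Let $T$ and $(Y_n)_n$ be as in Theorem~\ref{main}, with $\|T\|\le1$. Then
there are vectors $z_n\in Y_n$ and a triangular sequence $(e_m)_m$ such that
the family (\ref{family}), after each of its members is multiplied by a
suitable positive number, can be enumerated as a sequence $(v_m)_m$ with
\begin{equation} \label{close}
\|v_m-e_m\|\le4^{-m} \quad\text{and}\quad \|Te_m\|\le4^{-m}
\quad\text{for all } m\in\N.
\end{equation}
\end{Thm}

Let us first see why this is enough.

\begin{proof}[Proof of Theorem \ref{main}]
Dividing $T$ by its norm, we may assume that $\|T\|\le1$. Take $z_n$, $e_m$
and $v_m$ from Theorem~\ref{near}, so that $Z$ is the closed span of
$(v_m)_m$. We claim that every finite sum $x=\sum_ja_jv_j$ satisfies
\begin{equation} \label{coef}
|a_j|\le2^j\|x\| \quad\text{for all } j.
\end{equation}
Indeed, let $M=\max_j2^{-j}|a_j|$ be attained at $j=m$. Since $(e_j)_j$ is
triangular,
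\[
\Big|e_m^*\Big(\sum_ja_je_j\Big)\Big|\ge|a_m|-\sum_{j<m}|a_j|
\ge M\Big(2^m-\sum_{j=1}^{m-1}2^j\Big)=2M,
\]
while (\ref{close}) gives
$\|x-\sum_ja_je_j\|\le\sum_{j\ge1}2^jM\,4^{-j}=M$. Hence $\|x\|\ge M$, which
is (\ref{coef}). In particular the $v_j$ are linearly independent.

By (\ref{close}) we have $\|Tv_j\|\le2\cdot4^{-j}$. Thus if $\|x\|\le1$ and
$N\in\N$, then (\ref{coef}) shows that $Tx$ lies within
$\sum_{j>N}2^j\cdot2\cdot4^{-j}=2^{1-N}$ of the compact set
$\{\sum_{j\le N}b_jTv_j:|b_j|\le2^j\}$. So $T$ maps the unit ball of
$\operatorname{span}\{v_j:j\in\N\}$ to a totally bounded set. This ball is
dense in the unit ball of $Z$, and therefore $T|_Z$ is compact.
\end{proof}

It remains to construct the orbits.

\begin{proof}[Proof of Theorem \ref{near}]
Every infinite dimensional linear submanifold of $X$ contains unit vectors
$e$ with $\|Te\|$ arbitrarily small, for otherwise $T$ would be bounded below
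on its closure.

Split $\N$ into consecutive intervals $I_1,I_2,\ldots$, where $I_n$ has $n+1$
elements, and put $d_m=\max I_n-m$ for $m\in I_n$. Thus $d_m$ runs down
through $n,n-1,\ldots,0$ as $m$ runs through $I_n$.

We choose $y_m$, $e_m$ and $e_m^*$ recursively. Let $m\in I_n$, suppose that
the choices have been made for all $j<m$, and set
\begin{equation} \label{size}
t_m=4^m\Big(1+\sum_{j<m}\|y_j\|\Big).
\end{equation}
Since $T$ is 1-1, the linear submanifold
$T^{d_m}(Y_n)\cap\bigcap_{j<m}\ker e_j^*$ is infinite dimensional. Hence we
can pick a unit vector $e_m$ in it, and then $y_m\in Y_n$, such that
\begin{equation} \label{choice}
t_m\|Te_m\|\le2^{-m} \quad\text{and}\quad T^{d_m}y_m=t_me_m.
\end{equation}
By the Hahn--Banach theorem there is $e_m^*\in X^*$ with
$\|e_m^*\|=e_m^*(e_m)=1$. This completes the recursion. The sequence
$(e_m)_m$ is triangular, and $\|Te_m\|\le4^{-m}$ because $t_m\ge4^m$.

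Now define
\[
z_n=\sum_{j\in I_n}y_j\in Y_n \qquad\text{and}\qquad
v_m=\frac{1}{t_m}T^{d_m}z_n \quad\text{for } m\in I_n.
\]
Then $(v_m)_m$ enumerates positive multiples of the vectors (\ref{family}).
Fix $m\in I_n$ and consider the terms of
$T^{d_m}z_n=\sum_{j\in I_n}T^{d_m}y_j$. The term with $j=m$ equals $t_me_m$.
A term with $j<m$ has norm at most $\|y_j\|$, since $\|T\|\le1$. For a term
with $j>m$ we have $d_m\ge d_j+1$, and so by (\ref{choice})
\[
\|T^{d_m}y_j\|\le\|T^{d_j+1}y_j\|=t_j\|Te_j\|\le2^{-j}.
\]
Therefore, by (\ref{size}),
\[
\|v_m-e_m\|\le\frac1{t_m}\Big(\sum_{j<m}\|y_j\|+\sum_{j>m}2^{-j}\Big)
\le4^{-m}. \qedhere
\]
\end{proof}

Theorem~\ref{main} is now proved. We close by determining when $Z$ can be
found inside $Y$.

\begin{Cor} \label{inside}
Suppose that $T$ is a strictly singular 1-1 operator on a Banach space $X$
and that $Y$ is an infinite dimensional subspace of $X$. The following are
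equivalent.
\begin{itemize}
\item[(a)] $Y$ contains orbits of $T$ of every finite length.
\item[(b)] $T$ is compact on some infinite dimensional subspace
$Z\subseteq Y$ which contains orbits of $T$ of every finite length.
\end{itemize}
\end{Cor}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let
\[
Y_n=\{y\in X: y,Ty,\ldots,T^ny\in Y\}.
\]
These subspaces are non-zero and decreasing, and $T(Y_{n+1})\subseteq Y_n$.
If all of them are infinite dimensional, Theorem~\ref{main} gives (b).
Otherwise they are eventually equal to one finite dimensional subspace
$E\subseteq Y$, with $E\ne\{0\}$ and $T(E)\subseteq E$. Let $Z_0$ be given by
Theorem~\ref{main} for the constant sequence $Y,Y,\ldots$, and put
$Z=E+(Z_0\cap Y)$. This is an infinite dimensional subspace of $Y$ which
contains the whole orbit of each vector of $E$. The operator $T$ is compact
on $Z$, since it is compact on the finite codimensional subspace $Z_0\cap Y$
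of $Z$.
\end{proof}

\end{document}
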